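\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm,algorithmic}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\MMS}{\mathrm{MMS}}
\newcommand{\cb}{\bar c}
\newcommand{\HH}{\mathcal{H}}

\title{Maximin Share Approximation for Chores\\ under Cardinality Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under cardinality constraints, indivisible chores are grouped into categories, and each category limits the number of its chores that one agent may take. An agent's maximin share (MMS) is the lowest cost she can be sure of when she splits the chores into $n$ feasible bundles and is handed the worst one. With several categories, the best known guarantee for $n$ agents with additive costs is $2-\frac1n$ times the MMS, and no constant below $2$ was known to be attainable. We prove that a $\frac74$-MMS allocation exists for any number of agents, any number of categories and any capacities, and we give a deterministic polynomial-time algorithm that finds one. When the agents agree on the ranking of the chores, the factor improves to $\frac32$.
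\end{abstract}

\section{Introduction}

Shifts, teaching duties and refereeing requests have to be shared among people who disagree about how burdensome they are. Such indivisible items are called \emph{chores}. A standard benchmark for sharing them is the \emph{maximin share} (MMS) of \citet{budish2011}. An agent imagines splitting the chores into $n$ bundles, one per agent, and being left with the costliest; her MMS is the cost of that bundle under her best split. It is not always possible to keep all agents within their MMS \citep{aziz2017}. One therefore looks for an \emph{$\alpha$-MMS allocation}, in which no agent bears more than $\alpha$ times her share. When all bundles are allowed, $\alpha=\frac{13}{11}$ is attainable \citep{huang2023}.

In many applications some bundles are not allowed: a nurse cannot cover two wards during the same night. The \emph{cardinality constraints} of \citet{biswas2018} model this by dividing the chores into categories and bounding the number of chores that an agent may take from each. Much less is known in this model. \citet{hummel2022} obtained the factor $\frac32$ for a single category, but only $2-\frac1n$ for several categories. \citet{kinoshita2026} recently extended the latter bound to lower quotas, with the same factor.

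A basic obstacle is that the strongest unconstrained algorithms begin by sorting each agent's costs, so that all agents may be treated as having the same ranking. This cannot be done across categories. Suppose that Alice and Bob must each take one of two morning duties and one of two evening duties. Alice's costs are $4,1$ in the morning and $3,2$ in the evening, while Bob's are $4,3$ in the morning and $2,1$ in the evening. Their sorted lists are identical. Yet ``my costliest and my cheapest duty'' describes a legal bundle for Bob and an illegal one for Alice, and their shares are $5$ and $6$ respectively. An algorithm for several categories must thus cope with agents who disagree about which chores are the heavy ones. This leads to the following question.

\begin{quote}
\emph{For chores under arbitrary cardinality constraints, (a) is there a constant $\alpha<2$ such that an $\alpha$-MMS allocation always exists? (b) If so, can one be found in polynomial time?}
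\end{quote}

\subsection{Our Contributions}

We answer both parts affirmatively.

In \textbf{Section~\ref{sec:existence}}, we prove that every instance has a $\frac74$-MMS allocation (Theorem~\ref{thm:main}). To our knowledge this is the first constant below $2$, and it improves on $2-\frac1n$ for every $n\ge5$. Part of the same argument gives the factor $\frac32$ for agents who share a ranking of all the chores (Theorem~\ref{thm:ranking}). We do not claim that either constant is optimal.

In \textbf{Section~\ref{sec:poly}}, we show that both allocations can be computed in polynomial time, with no loss in the factors (Theorem~\ref{thm:poly}). The algorithm never computes or approximates an MMS partition.

\subsection{Techniques}

\paragraph{Pinned Chores and Exchanges.}
We maintain a partition of all the chores, together with a partial matching of bundles to agents. The chores whose cost, averaged over the agents, is highest are \emph{pinned} to their bundles. The other chores are exchanged within their categories, so that cost moves away from the unmatched bundles. When the exchanges get stuck, either a group of bundles can be split off as a smaller instance in which no agent's MMS is larger, or a counting argument gives a contradiction.

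Several ingredients are known. Starting each bundle with one of the $n$ most significant items is a common device \citep[e.g.,][]{garg2019}, and \citet{hosseini2022} combine it with the envy-free matchings of \citet{aigner2022}. Our splitting step is a many-bundle analogue, for chores, of a reduction that \citet{hummel2022} use for a single good. The running-time analysis adapts the distance argument of \citet{edmonds1972}.

\paragraph{Averaging over the Free Agents.}
A chore that is light on average may be heavy for a particular agent, so the counting cannot be done for one agent at a time. We do it for the sum of the costs of all the agents who could be left unmatched. If there are few such agents, then a chore may look much heavier to them than it does on average. But in that event they also hold few bundles, and they reject all the others. These two effects cancel (Lemma~\ref{lem:slack}), which lets average costs take the place of the missing common ranking.

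\section{Related Work}

\subsection{Maximin Shares for Chores}
\citet{aziz2017} showed that exact MMS allocations of chores may fail to exist, and gave a $(2-\frac1n)$-approximation without constraints. The factor was lowered to $\frac43$ by \citet{barman2020}, to $\frac{11}9$ by \citet{huang2021}, and to $\frac{13}{11}$ by \citet{huang2023}. \citet{lin2026} proved that the best factor tends to $1$ as $n$ grows. In the other direction, \citet{feige2021} showed that no factor below $\frac{44}{43}$ holds for all instances, and \citet{ezra2026} raised this to $\frac{31}{30}$. The negative results carry over to our model, since one category with a large capacity imposes no constraint.

\subsection{Cardinality Constraints}
For goods, \citet{biswas2018} guaranteed $\frac13$ of the MMS by encoding the constraints in submodular valuations. No similar general result is available for chores, as submodular costs admit no constant factor \citep{li2023}. \citet{hummel2022} guaranteed $\frac12$ of the MMS for goods and proved the bounds for chores mentioned above. \citet{kinoshita2026} allowed lower quotas, and obtained the factors $\frac{3n-1}{2n}$ for one category of chores and $2-\frac1n$ for several. These two papers are the closest to ours. \citet{igarashi2025} study envy and efficiency under the same constraints.

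\subsection{More General Constraints}
Cardinality constraints form a partition matroid. \citet{berczi2026} study load balancing on identical machines under an arbitrary matroid, which corresponds to agents with identical costs. For goods, \citet{hummel2024} guarantees half of the MMS in every hereditary set system, using the Lone Divider method of \citet{kuhn1967}. Example~\ref{exm:lone} shows why this method, in its plain form, does not go below $2$ for chores.

\section{Preliminaries}

\subsection{Agents and Chores}
There is a set $N$ of $n$ agents and a set $M$ of chores. Each agent $i$ has an additive cost function $c_i:2^M\to\mathbb{R}_{\ge0}$. The set $M$ is partitioned into nonempty \emph{categories}. Each category $C$ has an integer \emph{capacity} $k_C\ge1$ with $|C|\le nk_C$. A set of chores is \emph{feasible} if it has at most $k_C$ chores from each category $C$, and it is a \emph{full bundle} if it has exactly $k_C$ from each. An \emph{allocation} is a partition of $M$ into $n$ feasible sets, one per agent. We write $A-e+f$ for $(A\setminus\{e\})\cup\{f\}$.

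We pad the categories with chores that cost $0$ to everyone, so that $|C|=nk_C$ for all $C$, and let $m$ be the number of chores after padding. Now every allocation consists of full bundles, and any $n$ disjoint feasible sets can be extended to an allocation. In particular, padding does not change the costs that allocations can achieve.

\subsection{The Maximin Share}
If a set $R\subseteq M$ has exactly $rk_C$ chores from each category $C$, define
\[
\MMS_i^r(R):=\min_{(Q_1,\dots,Q_r)}\ \max_{j}\ c_i(Q_j),
\]
where the minimum ranges over the partitions of $R$ into $r$ full bundles. An allocation $(A_i)_{i\in N}$ is \emph{$\alpha$-MMS} if $c_i(A_i)\le\alpha\cdot\MMS_i^n(M)$ for every agent $i$.

We use the usual lower bounds from scheduling. Let $z_i$ be the $(n+1)$-st highest cost of a chore for agent $i$, or $0$ if $m=n$, and put
\[
\lambda_i:=\max\Big\{\max_{e\in M}c_i(e),\ \ \frac{c_i(M)}n,\ \ 2z_i\Big\}.
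\]
Then $\lambda_i\le\MMS_i^n(M)$. For the third term, note that two of any $n+1$ chores must share a bundle.

\subsection{Matchings and Free Agents}
Suppose that $M$ is partitioned into $n$ bundles and that each agent \emph{accepts} the bundles whose cost to her is at most some threshold. A \emph{matching} assigns some of the bundles to distinct agents who accept them. We say that these agents \emph{hold} their bundles.

\begin{definition}[Free agents]
Given a matching, the set $T$ of \emph{free} agents is the smallest set with the following two properties: it contains every unmatched agent, and it contains the holder of every matched bundle that some member of $T$ accepts. We denote by $\HH$ the set of bundles held by free agents.
\end{definition}

\begin{lemma}\label{lem:free}
Every matching satisfies the following.
\begin{enumerate}
\item[(a)] No free agent accepts a matched bundle outside $\HH$.
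\item[(b)] For each free agent $y$, there is a matching of the same bundles that leaves $y$ unmatched.
\item[(c)] If some bundle is unmatched, then $|\HH|<|T|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) holds by definition. For (b), there are distinct agents $y_0,\dots,y_q=y$ such that $y_0$ is unmatched and each $y_{j-1}$ accepts the bundle of $y_j$. Pass each of these bundles from $y_j$ to $y_{j-1}$. For (c), some agent is unmatched; she is free and holds nothing.
\end{proof}

By (a), the agents outside $T$ and their bundles form an \emph{envy-free matching} \citep{aigner2022}. The Lone Divider method lets such agents leave and continues with the rest. For chores this can be costly.

\begin{example}[\textbf{A rejected bundle may be unsafe to remove}]\label{exm:lone}
Fix $1\le\alpha<2$. Choose $a$ with $\alpha/2<a<1$, and $n$ with $n(1-a)>\alpha$. There are $n$ red and $n$ blue chores, in $2n$ different categories. For all agents but one, a red chore costs $a$ and a blue chore costs $1-a$, so their MMS is $1$. The remaining agent finds the blue chores costless and leaves with all of them. Everyone else rejects her bundle at threshold $\alpha$. Still, one of the other $n-1$ agents must now take two red chores, at a cost of $2a>\alpha$. $\blacksquare$
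\end{example}

\section{Approximation of MMS for Chores}\label{sec:existence}

Our main result is the following.

\begin{theorem}\label{thm:main}
Every instance with additive chores and cardinality constraints has a $\frac74$-MMS allocation.
\end{theorem}

We prove, by induction on $n$, that Algorithm~\ref{alg:main} returns such an allocation. Sections~\ref{sub:order} and~\ref{sub:scale} normalize the instance. Sections~\ref{sub:exchange} and~\ref{sub:slack} describe and analyze the main subroutine. The two cases of the algorithm are treated in Sections~\ref{sub:few} and~\ref{sub:many}. Up to the end of Section~\ref{sub:few} we work with an arbitrary factor $\alpha>1$; Algorithm~\ref{alg:main} uses $\alpha=\frac74$.

\begin{algorithm}[t]
\caption{Finding a $\frac74$-MMS allocation.}\label{alg:main}
\begin{algorithmic}[1]
\STATE Order and scale the instance. List the chores as $e_1,e_2,\dots$ by non-increasing mean cost $\cb$ (Sections~\ref{sub:order} and~\ref{sub:scale}).
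\IF{$\cb(e_{n+1})\le\frac34$}
\STATE Pin $e_1,\dots,e_n$, and form $n$ full bundles with one pinned chore each.
\STATE Run Algorithm~\ref{alg:exchange} from the empty matching.
\STATE If all bundles are matched, return them. Otherwise, give the unreachable bundles to their holders, and recurse on the other agents and chores.
\ELSE
\STATE Choose $p$ as in Lemma~\ref{lem:p}, and pin $e_1,\dots,e_{n+p}$.
\STATE Construct the partition and the matching of Lemma~\ref{lem:start}.
\STATE Run Algorithm~\ref{alg:exchange} from them, and return the result.
\ENDIF
\end{algorithmic}
\end{algorithm}

\subsection{Ordering the Categories}\label{sub:order}
An instance is \emph{ordered} if each category has a linear order $\prec$ such that $e\prec f$ implies $c_i(e)\le c_i(f)$ for all agents $i$. We then say that $e$ is \emph{below} $f$ and that $f$ is \emph{above} $e$. Chores from different categories are not compared.

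It suffices to treat ordered instances. This reduction is due to \citet{bouveret2016}, and was adapted to categories by \citet{hummel2022}. Fix any order on each category, and let each agent assign to its $j$-th lowest chore her $j$-th smallest cost in that category. This changes no MMS. Given an allocation for the new costs, go through each category from the bottom up, and let the owner of the $j$-th chore take an available chore of that category whose true cost to her is smallest. Only $j-1$ chores are gone by then, so she pays at most her $j$-th smallest cost. The resulting allocation is feasible and costs no agent more.

\subsection{Scaling and Mean Costs}\label{sub:scale}
Divide the costs of each agent $i$ by $\lambda_i$. If $\lambda_i=0$, all her costs are zero and we leave them unchanged. Every agent $i$ now satisfies
\begin{equation}\label{eq:scale}
c_i(e)\le1\ \text{ for all } e\in M,\qquad c_i(M)\le n,\qquad
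\big|\{e\in M: c_i(e)>\tfrac12\}\big|\le n .
\end{equation}
From here on, agent $i$ \emph{accepts} a bundle $A$ if $c_i(A)\le\alpha$. Such a bundle costs her at most $\alpha$ times her MMS.

The \emph{mean cost} of a set $S$ is $\cb(S):=\frac1n\sum_{i\in N}c_i(S)$. By \eqref{eq:scale}, $\cb(M)\le n$. List the chores as $e_1,\dots,e_m$ with $\cb(e_1)\ge\dots\ge\cb(e_m)$, breaking ties so that each chore is listed before all the chores below it. We set $\cb(e_j):=0$ for $j>m$, and call $e_1,\dots,e_n$ the \emph{top} chores.

\subsection{The Exchange Procedure}\label{sub:exchange}
Fix an initial segment $P$ of the list, and call its chores \emph{pinned}. By the tie-breaking rule, a chore below an unpinned chore is unpinned. The procedure works on a partition of $M$ into $n$ full bundles, together with a matching. A bundle keeps its identity when its contents change.

\begin{definition}[Levels]
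For distinct bundles $A$ and $B$, there is an \emph{arc} $A\to B$ if some unpinned chore of $A$ is above some chore of $B$. The \emph{level} $\ell(B)$ is the length of a shortest directed path from an unmatched bundle to $B$. If there is no such path, then $\ell(B)=\infty$ and $B$ is \emph{unreachable}. Otherwise $B$ is \emph{reachable}.
\end{definition}

The bundles of level $0$ are exactly the unmatched ones. Algorithm~\ref{alg:exchange} pushes higher chores away from them, as long as some free agent is willing to take the bundle that becomes heavier. The levels and the free agents are recomputed after each operation.

\begin{algorithm}[t]
\caption{The exchange procedure.}\label{alg:exchange}
\begin{algorithmic}[1]
\REQUIRE Pinned chores $P$, a partition into $n$ full bundles, and a matching.
\WHILE{one of the following operations applies}
\STATE \textbf{Augment.} Suppose that a free agent $y$ accepts an unmatched bundle. Make $y$ unmatched by Lemma~\ref{lem:free}(b), and then match her to that bundle.
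\STATE \textbf{Exchange.} Suppose that $\ell(B)=\ell(A)+1<\infty$, that $e\in B$ is below an unpinned chore $f\in A$, and that a free agent $y$ accepts $B-e+f$. Make $y$ unmatched by Lemma~\ref{lem:free}(b). Swap $e$ and $f$, and let $y$ replace the holder of $B$.
\ENDWHILE
\end{algorithmic}
\end{algorithm}

An exchange does not raise the cost of $A$ for anyone, so its holder, if there is one, still accepts it. Both operations therefore preserve a valid matching. Moreover, all bundles stay full, pinned chores never move, and a matched bundle stays matched. The procedure terminates by Lemma~\ref{lem:time}, whose proof is independent of the rest of this section.

\subsection{Main Idea: Bounding the Slack}\label{sub:slack}
Consider the moment at which the procedure stops, and define the \emph{slack} of a bundle $A$ by
\[
s(A):=\sum_{y\in T}\big(\alpha-c_y(A)\big).
\]
This is the room that the free agents, taken together, see in $A$. The next lemma says that the bundles in $\HH$ must have much slack in total, whereas each reachable one has little.

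\begin{lemma}\label{lem:slack}
Let $\tau\ge0$ be an upper bound on the mean cost of every unpinned chore. Suppose that Algorithm~\ref{alg:exchange} stops with an unmatched bundle. Then
\begin{enumerate}
\item[(a)] $\sum_{A\in\HH}s(A)\ge(\alpha-1)\,n\,|T|$;
\item[(b)] $s(B)\le\tau n$ for every reachable bundle $B\in\HH$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By \eqref{eq:scale}, the slacks of all $n$ bundles add up to
\[
\sum_{y\in T}\big(\alpha n-c_y(M)\big)\ \ge\ (\alpha-1)\,n\,|T| .
\]
Every free agent rejects every bundle outside $\HH$. For matched bundles this is Lemma~\ref{lem:free}(a), and for unmatched bundles it holds because no augmentation applies. So the bundles outside $\HH$ have negative slack, and omitting them does not decrease the sum.

(b) Since $B$ is matched and reachable, there is an arc $A\to B$ with $\ell(B)=\ell(A)+1$. Let $e\in B$ be below an unpinned chore $f\in A$. No exchange applies, so every $y\in T$ has
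\[
c_y(B)+c_y(f)\ \ge\ c_y(B-e+f)\ >\ \alpha .
\]
Hence $s(B)\le\sum_{y\in T}c_y(f)\le n\,\cb(f)\le\tau n$.
\end{proof}

The argument now depends on whether more than $n$ chores have mean cost above $\alpha-1$.

\subsection{Case 1: Few Heavy Chores}\label{sub:few}
Suppose that $\cb(e_{n+1})\le\alpha-1$. Pin the $n$ top chores, put one in each bundle, and complete the bundles arbitrarily to a partition into full bundles. Run Algorithm~\ref{alg:exchange} from the empty matching. If all bundles end up matched, we have an $\alpha$-MMS allocation. Otherwise, we can pass to a smaller instance.

\begin{lemma}\label{lem:split}
Suppose that some bundle remains unmatched. Let $r$ be the number of reachable bundles, and let $R$ be their union. Then $1\le r<n$, and $\MMS_i^r(R)\le\MMS_i^n(M)$ for every agent $i$.
\end{lemma}
\begin{proof}
An unmatched bundle is reachable, so $r\ge1$. If all bundles were reachable, then Lemma~\ref{lem:slack} with $\tau=\alpha-1$ would give
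\[
(\alpha-1)\,n\,|T|\ \le\ \sum_{A\in\HH}s(A)\ \le\ (\alpha-1)\,n\,|\HH| ,
\]
contradicting Lemma~\ref{lem:free}(c). So $r<n$.

Let $X:=R\cap P$, so that $|X|=r$, and fix a category $C$. No arc leads from a reachable bundle to an unreachable one. Hence every chore of $(R\setminus X)\cap C$ is below every chore of $C\setminus R$. In other words, $(R\setminus X)\cap C$ consists of the $rk_C-|X\cap C|$ lowest chores of $C\setminus X$.

Take a partition that attains $\MMS_i^n(M)$. Since $|X|=r$, we can choose $r$ of its bundles whose union $Q$ contains $X$. For each category $C$, the set $(Q\setminus X)\cap C$ also consists of $rk_C-|X\cap C|$ chores of $C\setminus X$. For every $j$, replace its $j$-th lowest chore by the $j$-th lowest chore of $(R\setminus X)\cap C$. No replacement increases a cost, and the $r$ chosen bundles turn into a partition of $R$ into full bundles.
\end{proof}

The $n-r$ unreachable bundles are all matched, and their holders keep them. The other $r$ agents and the chores in $R$ form an instance with the same capacities. By Lemma~\ref{lem:split}, any $\alpha$-MMS allocation of that instance completes an $\alpha$-MMS allocation of the original one. For $\alpha=\frac74$, the induction hypothesis supplies such an allocation. When $n=1$ there is no $r$ with $1\le r<n$, so no recursion is needed.

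\subsection{Case 2: Many Heavy Chores}\label{sub:many}
Now let $\alpha=\frac74$ and suppose that $\cb(e_{n+1})>\frac34$. Every top chore then has mean cost above $\frac34$, so
\begin{equation}\label{eq:rest}
\sum_{j>n}\cb(e_j)<\frac n4 .
\end{equation}
We will pin more than $n$ chores. Some bundles will contain two of them, so Lemma~\ref{lem:split} is no longer available. Instead we match these bundles at the outset, and show that the procedure then matches all the others.

\subsubsection*{Step 1: Choosing the Pinned Chores}

\begin{lemma}\label{lem:p}
Let $p$ be the smallest non-negative integer with $\cb(e_{n+p+1})\le\frac{n-p}{2n}$. Then $p$ exists, $1\le p<n$, and the set $P:=\{e_1,\dots,e_{n+p}\}$ satisfies
\begin{equation}\label{eq:unpinned}
\cb(M\setminus P)<\frac{(n-p)^2}{4n}.
\end{equation}
\end{lemma}
\begin{proof}
Let $0\le q\le n$, and suppose that $\cb(e_{n+j+1})>\frac{n-j}{2n}$ for all $0\le j<q$. Then $m\ge n+q$, and by \eqref{eq:rest},
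\[
0\ \le\ \sum_{j>n+q}\cb(e_j)\ <\ \frac n4-\sum_{j=0}^{q-1}\frac{n-j}{2n}
\ \le\ \frac n4-\frac{qn-q^2/2}{2n}\ =\ \frac{(n-q)^2}{4n}.
\]
This is impossible for $q=n$, so $p$ exists and $p<n$. Taking $q=p$ gives \eqref{eq:unpinned}. Finally, $p\ne0$ because $\cb(e_{n+1})>\frac12$.
\end{proof}

We pin this set $P$. Every unpinned chore has mean cost at most
\[
\tau:=\frac{n-p}{2n}.
\]

\subsubsection*{Step 2: Matching the Bundles with Two Pinned Chores}
Call a full bundle \emph{single} or \emph{double} if it contains exactly one or exactly two pinned chores, respectively.

\begin{lemma}\label{lem:start}
There is a partition of $M$ into $p$ double and $n-p$ single bundles, with a matching that covers all the double bundles.
\end{lemma}
\begin{proof}
\emph{Choosing the agents.}
By \eqref{eq:unpinned}, $\sum_{i\in N}c_i(M\setminus P)<(n-p)^2/4$. So fewer than $n-p$ agents have $c_i(M\setminus P)>(n-p)/4$, and there is a set $J$ of $p$ agents with
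\begin{equation}\label{eq:J}
c_j(M\setminus P)\le\frac{n-p}4\qquad\text{for all } j\in J.
\end{equation}

\emph{Pairing pinned chores.}
By \eqref{eq:scale}, every agent has at least $p$ pinned chores that cost her at most $\frac12$. The agents $j\in J$ can thus choose, one after another, distinct chores $g_j\in P$ with $c_j(g_j)\le\frac12$. Let $P'$ be the set of the other $n$ pinned chores.

We claim that the chores $g_j$ can be given distinct partners $a_j\in P'$ such that every pair $\{g_j,a_j\}$ is feasible. A pair is infeasible only if both its chores lie in one category of capacity $1$. We verify Hall's condition for a nonempty set $J'\subseteq J$. If the chores $g_j$ with $j\in J'$ do not all lie in one such category, then each of the $n$ chores of $P'$ is a possible partner for one of them. Otherwise they lie in a category with exactly $n$ chores, at most $n-|J'|$ of which belong to $P'$. This leaves at least $|J'|$ possible partners, and the claim follows.

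The $p$ pairs and the $n-p$ remaining pinned chores are $n$ disjoint feasible sets. Extend them to a partition of $M$ into full bundles, and let $A_j$ be the double bundle that contains $g_j$ and $a_j$.

\emph{Making the double bundles acceptable.}
Process the agents $j\in J$ one at a time. There are $n-p$ single bundles, so by \eqref{eq:J} one of them, say $B$, has $c_j(B\setminus P)\le\frac14$. Let $b$ be its pinned chore.
\begin{itemize}
\item If $\{g_j,b\}$ is feasible, then $B$ has an unpinned chore $f$ in the category of $g_j$. Put $A':=B-f+g_j$.
\item Otherwise, $g_j$ and $b$ lie in one category of capacity $1$. Then $a_j$ lies in another category, in which $B$ has an unpinned chore $f$. Put $A':=(B-b+g_j)-f+a_j$.
\end{itemize}
In both cases $A'$ is a double bundle and $B':=(A_j\cup B)\setminus A'$ is a single bundle. Moreover, $A'$ consists of $g_j$, one other pinned chore, and a subset of $B\setminus P$. Hence
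\[
c_j(A')\le\tfrac12+1+\tfrac14=\tfrac74 .
\]
Replace $A_j$ and $B$ by $A'$ and $B'$, and match $A'$ to $j$. The other double bundles are untouched, and there are again $n-p$ single bundles for the next agent.
\end{proof}

\subsubsection*{Step 3: Matching the Remaining Bundles}
Run Algorithm~\ref{alg:exchange} from the partition and the matching of Lemma~\ref{lem:start}. Assume, for contradiction, that it stops with an unmatched bundle $U$. The double bundles stay matched, so $U$ is single. Let $u$ be its pinned chore.

Lemma~\ref{lem:slack}(b) bounds the slack of the reachable bundles. We bound the slack of the unreachable ones by comparing them with $U$. Put
\[
\gamma:=\frac14+\tau=\frac34-\frac p{2n}.
\]

\begin{lemma}\label{lem:unreachable}
Every unreachable bundle $A$ has $s(A)\le|T|$. If $A$ contains a top chore, then also $s(A)\le\gamma n$.
\end{lemma}
\begin{proof}
Let $x$ be a pinned chore of $A$, chosen to be a top chore if possible. There is no arc $U\to A$, so every unpinned chore of $U$ is below all the chores of $A$ in its category. Both bundles are full. We can therefore pair the chores of $U$ with those of $A$ within categories, pairing $u$ with $x$ if these two share a category. In every pair that does not involve $u$, the chore from $A$ costs each agent at least as much as the chore from $U$.

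If $x$ is paired with $u$, put $w_i:=0$ for all agents $i$. Otherwise $x$ is paired with an unpinned chore $w\prec x$, and we put $w_i:=c_i(w)$. In both cases $w_i\le c_i(x)$ and $\sum_{i\in N}w_i\le\tau n$. Comparing the pairs that involve neither $u$ nor $x$ gives
\[
c_i(A)-c_i(x)\ \ge\ c_i(U)-c_i(u)-w_i .
\]
Define $d_i:=1-c_i(x)+w_i$, and note that $0\le d_i\le1$ for every $i\in N$. A free agent $y$ rejects $U$, and $c_y(u)\le1$. Therefore
\[
\tfrac74-c_y(A)\ <\ c_y(U)-c_y(A)\ \le\ d_y .
\]
Summing over $T$ gives $s(A)\le\sum_{y\in T}d_y\le|T|$. If $x$ is a top chore, then $\cb(x)>\frac34$. Since all the $d_i$ are non-negative,
\[
s(A)\ \le\ \sum_{i\in N}d_i\ \le\ n\big(1-\cb(x)+\tau\big)\ \le\ \gamma n .\qedhere
\]
\end{proof}

Let $h$ be the number of bundles without a top chore. The $n$ top chores lie in $n$ bundles, with at most two in each. So exactly $h$ bundles contain two top chores. These are double bundles, and they are distinct from the $h$ bundles that contain none. It follows that
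\begin{equation}\label{eq:h}
h\le p\qquad\text{and}\qquad h\le\frac n2 .
\end{equation}

By Lemmas~\ref{lem:slack}(b) and~\ref{lem:unreachable}, every bundle in $\HH$ has slack at most $\gamma n$, with at most $h$ exceptions. An exceptional bundle has slack at most $|T|$. As $|T|\le n$, this is at most $\gamma n+(1-\gamma)|T|$. Using $|\HH|<|T|$, we obtain
\[
\sum_{A\in\HH}s(A)\ \le\ \gamma n\,|\HH|+h(1-\gamma)\,|T|\ <\ \big(\gamma n+h(1-\gamma)\big)\,|T| .
\]
By \eqref{eq:h},
\[
\gamma n+h(1-\gamma)\ =\ \frac{3n}4-\frac p2+\frac h4+\frac{hp}{2n}
\ \le\ \frac{3n}4-\frac p2+\frac p4+\frac p4\ =\ \frac{3n}4 .
\]
So the total slack of $\HH$ is less than $\frac34n|T|$, contradicting Lemma~\ref{lem:slack}(a).

Hence the procedure matches all $n$ bundles, and every agent accepts her own. Together with Case~1, this proves Theorem~\ref{thm:main}. \qed

\subsection{Agents with a Common Ranking}
Case~2 arises only when the agents disagree about which chores are heavy. If they agree, Case~1 alone gives a better factor.

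\begin{theorem}\label{thm:ranking}
Suppose that there is a linear order on all of $M$ along which every agent's costs are non-decreasing. Then a $\frac32$-MMS allocation exists under any cardinality constraints.
\end{theorem}
\begin{proof}
Place the padding chores at the bottom of the order. Restricting the order to the categories shows that the instance is already ordered. After scaling, \eqref{eq:scale} implies that every chore outside the highest $n$ costs each agent at most $\frac12$. So $\cb(e_{n+1})\le\frac12$, and Section~\ref{sub:few} applies with $\alpha=\frac32$. The smaller instance of Lemma~\ref{lem:split} again has a common ranking, and the theorem follows by induction on $n$.
\end{proof}

\section{Approximation for Chores in Polynomial Time}\label{sec:poly}

The construction uses the shares only through the bounds $\lambda_i$, which are easy to compute. It remains to bound the number of exchanges.

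\begin{lemma}\label{lem:time}
Algorithm~\ref{alg:exchange} stops after $O(n^4m^2)$ operations.
\end{lemma}
\begin{proof}
There are at most $n$ augmentations, and an exchange does not change the set of unmatched bundles.

We first show that an exchange decreases no level. Let $\ell$ denote the levels before an exchange of $f\in A$ with $e\in B$. Every old arc $X\to Y$ satisfies $\ell(Y)\le\ell(X)+1$. We check the same inequality for the new arcs. It holds for arcs between $A$ and $B$, whose levels differ by one. Let $Z$ be any other bundle. The exchange lowers an unpinned chore of $A$ and raises one of $B$, so it creates no arc $A\to Z$ and no arc $Z\to B$. Two possibilities remain.
\begin{itemize}
\item A new arc $Z\to A$ comes from an unpinned chore of $Z$ above $e$. Then $Z\to B$ was an arc, so $\ell(A)<\ell(B)\le\ell(Z)+1$.
\item A new arc $B\to Z$ comes from a chore of $Z$ below $f$. Then $A\to Z$ was an arc, so $\ell(Z)\le\ell(A)+1<\ell(B)+1$.
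\end{itemize}
Consequently, if after the exchange there is a path of length $d$ from an unmatched bundle to $Y$, then $\ell(Y)\le d$. So no level decreases.

Each level lies in $\{0,\dots,n-1,\infty\}$. In a run of exchanges without an augmentation, the levels therefore change at most $n^2$ times. While they stay fixed, consider the quantity
\[
\sum_{Y\text{ reachable}}\ \ell(Y)\sum_{g\in Y}\operatorname{rank}(g),
\]
where $\operatorname{rank}(g)$ is the position of $g$ in its category, counted from the bottom. It is an integer between $0$ and $nm^2$, and each exchange increases it by $\operatorname{rank}(f)-\operatorname{rank}(e)\ge1$. Multiplying the three bounds proves the lemma.
\end{proof}

\begin{theorem}\label{thm:poly}
A $\frac74$-MMS allocation of additive chores under cardinality constraints can be computed in deterministic polynomial time. For agents with a common ranking, the same holds with the factor $\frac32$.
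\end{theorem}
\begin{proof}
Before padding we may assume that $k_C\le|C|$, so padding multiplies the number of chores by at most $n$. Ordering, scaling and choosing $p$ require only sorting and arithmetic. The proof of Lemma~\ref{lem:start} uses one bipartite matching and $p$ local modifications. In Algorithm~\ref{alg:exchange}, the free agents and the levels are found by breadth-first search, and an applicable operation is found by trying all agents, bundles and pairs of chores. By Lemma~\ref{lem:time}, each call of Algorithm~\ref{alg:main} thus takes polynomial time, apart from at most one recursive call with fewer agents. That call receives the costs as they were before scaling, and computes its own bounds $\lambda_i$. The algorithm for Theorem~\ref{thm:ranking} is the first case of Algorithm~\ref{alg:main}, run with $\alpha=\frac32$.
\end{proof}

\section{Future Directions}

The best factor that can be guaranteed under cardinality constraints lies between $\frac{31}{30}$ and $\frac74$, and its value remains open. A natural next target is $\frac32$. Our first case works for every factor, so the remaining difficulty lies in instances with more than $n$ chores of mean cost above $\frac12$. For these, the constant $\frac74$ is used twice: in the sum $\frac12+1+\frac14$ of Lemma~\ref{lem:start}, and in the final count of Step~3.

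Our results concern upper quotas. Under the lower quotas of \citet{kinoshita2026}, an exchange that involves a padding chore may leave a bundle with too few real chores. We do not know whether a constant below $2$ is attainable in that model.

It is also natural to ask for such a constant under laminar or general matroid constraints. There the ordering of Section~\ref{sub:order} is not available, and it is this ordering that makes each exchange harmless to the holder of the bundle that becomes lighter.

\end{document}
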